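\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Labeled Graphs and the Homology of $A_{\infty}$-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer theorem of Saneblidze and Umble equips the homology $H$ of an
$A_{\infty}$-bialgebra $A$ with an $A_{\infty}$-bialgebra structure and a
morphism $H\Rightarrow A$ that is a homology isomorphism. We give a short
proof that uses neither relative matrads nor bimultiplihedra. The relations
for a morphism are obtained from those for an object by contracting a
subcomplex of a cube, and the transferred operations are given by an explicit
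recursion.
\end{abstract}

\maketitle

\section{Introduction}

The $A_{\infty}$-algebras of J. Stasheff \cite{Stasheff} owe much of their
usefulness to the fact that they pass to homology. This was shown by
T. Kadeishvili \cite{Kad}, and for coalgebras by V. Gugenheim \cite{Gug}. In
\cite{SU05}, S. Saneblidze and R. Umble introduced $A_{\infty}$-bialgebras and
announced the corresponding result as their main theorem: the induced
bialgebra structure on the homology $H$ of an $A_{\infty}$-bialgebra $A$
extends to an $A_{\infty}$-bialgebra structure, and there is a morphism
$F=\{F^{j,i}\}:H\Rightarrow A$ such that $F^{1,1}$ is a homology isomorphism.

The definition of a morphism and the proof came later, in \cite{SU12} and
\cite{SU22}. Those papers develop relative matrads, construct the
bimultiplihedra $JJ$ as subdivisions of cylinders on the biassociahedra $KK$,
identify the cellular chains of $JJ$ with a free relative matrad, and finally
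transfer the structure by induction over cells. The last step is short. The
difficulty lies in producing a consistent system of relations for the
$F^{j,i}$.

This paper obtains such a system from one contraction (Proposition
\ref{cube}) and one recursion (Theorem \ref{diff}), without ever looking at
the form of the relations among the operations $\omega^{j,i}$. The transfer
(Theorem \ref{main}) then takes a few lines. It is proved for every system of
the appropriate shape, so it holds for morphisms in the sense of \cite{SU22}
as well as for those constructed here.

Several of the ideas are borrowed. The final induction is Kadeishvili's, as
adapted to bialgebras in \cite{SU12}, \cite{SU22}. Two-colored resolutions
with generators like ours were used for operads by M. Markl \cite{Markl02}.
The series in Theorem \ref{diff} is the usual one of homological perturbation
theory, and the closest precedent for our use of it is F. Muro's cylinder for
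non-symmetric operads \cite{Muro}. Our contribution is to carry this out for
the graphs of a PROP, and so to remove the polytopes $JJ$ from the proof. Two
general transfer theorems should also be mentioned. That of B. Fresse
\cite{Fresse} applies to cofibrant PROPs, but yields a zigzag of strict maps
rather than components $F^{j,i}$. That of E. Hoffbeck, J. Leray and
B. Vallette \cite{HLV} yields components, but concerns cobar constructions of
coproperads, whose differentials are at most quadratic; the Hopf relation
already has a quartic term.

Two points about the statement in \cite{SU05} need comment. First, the
structure relations are written there as $\omega\circledcirc\omega=0$, with
signs left implicit. We use the form they take in the sequels, where the
theorem acquires its precise meaning: they are given by a differential on the
generating operations (\cite{SU11}, completed in \cite{SU22}). This
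differential is part of the definition of the objects, and we take it as
given. Second, \cite{SU05} works with free modules of finite type and asks
that $H$ be torsion-free. We prove exactly this over $\mathbb{Z}$ and all other
Dedekind domains, and over a field we need no hypothesis. Over a general ring
the statement is false as it stands (Remark \ref{sharp}); there we prove it
for bounded below complexes with $H$ projective, a condition that is also
necessary.

Section 2 describes the labeled graphs and their contraction, Section 3
constructs the relations for a morphism, and Section 4 proves the transfer
theorem.

\section{Labeled Graphs Over the Free PROP}

Fix a commutative unital ring $R$. Differentials of DG modules (DGMs) have
degree $-1$, and the Koszul sign rule is in force. The differential on
$\Hom(B^{\otimes i},A^{\otimes j})$ is $\nabla u=du-(-1)^{|u|}ud$.

\subsection{The structure relations}

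Let $P$ be the free PROP generated by symbols $\theta^{j,i}$ with $i\geq1$
inputs, $j\geq1$ outputs and degree $i+j-3\geq0$. A monomial in $P$ is a
directed graph without directed cycles whose vertices are copies of
generators; the inputs and outputs of the graph and of each vertex are
numbered. Every vertex can be reached from an input, so these graphs have no
automorphisms and, once a sign is chosen for each, form an $R$-basis of $P$.
Write $\mu=\theta^{1,2}$ and $\Delta=\theta^{2,1}$.

The structure relations are specified by a derivation $\partial$ of $P$ of
degree $-1$ with $\partial^{2}=0$. On generators of degree one it is
\begin{equation}\label{low}
\begin{aligned}
\partial\theta^{1,3}&=\mu(1\otimes\mu)-\mu(\mu\otimes1),\\
\partial\theta^{3,1}&=(1\otimes\Delta)\Delta-(\Delta\otimes1)\Delta,\\
\partial\theta^{2,2}&=\Delta\mu-(\mu\otimes\mu)\sigma(\Delta\otimes\Delta),
\end{aligned}
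\end{equation}
where $\sigma$ interchanges the two middle factors. In \cite{SU22},
$\partial\theta^{j,i}$ is the boundary of the top cell of $KK_{j,i}$, each face
being read as the composite that it represents. Any other choice, such as
Markl's in characteristic zero \cite{Markl06}, will do equally well.

\begin{definition}
An \underline{$A_{\infty}$-bialgebra} is a DGM $A$ with differential
$\omega^{1,1}$ and operations
$\omega^{j,i}\in\Hom^{i+j-3}(A^{\otimes i},A^{\otimes j})$ such that the map of
PROPs given by $\theta^{j,i}\mapsto\omega^{j,i}$ carries $\partial$ to $\nabla$.
\end{definition}

\noindent Since no generator has negative degree, $\partial\theta$ involves only
generators of degree less than $|\theta|$. As in \cite{SU05}, units and counits
are not part of the structure.

\subsection{Labeled graphs}

Let $Q$ be the free PROP with two colors $X$ and $Y$ generated by a symbol
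$\varphi:X\to Y$ of degree $0$ and, for each $\theta=\theta^{j,i}$, by symbols
\[
\theta_{X}:X^{\otimes i}\to X^{\otimes j},\qquad
\theta_{F}:X^{\otimes i}\to Y^{\otimes j},\qquad
\theta_{Y}:Y^{\otimes i}\to Y^{\otimes j}
\]
of degrees $|\theta|$, $|\theta|+1$ and $|\theta|$. We call these $X$-, $F$- and
$Y$-vertices and give all three \emph{weight} $|\theta|$; the weight of
$\varphi$ is $0$. Weights add under composition, so the degree of a monomial
is its weight plus its number of $F$-vertices. Let $Q_{n}$ be the sub-PROP
generated by $\varphi$ and the generators of weight less than $n$.

Each $p\in P$ has two copies $p_{X},p_{Y}\in Q$. Let $\varepsilon:Q\to P$ be the
map that forgets colors and sends $\theta_{X},\theta_{Y}\mapsto\theta$,
$\varphi\mapsto1$ and $\theta_{F}\mapsto0$. Let $M\subset Q$ be spanned by the
monomials whose inputs all have color $X$ and whose outputs all have color
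$Y$, and let $M^{+}\subset M$ be spanned by those with an $F$-vertex. Thus
$\varepsilon M^{+}=0$.

Erasing the $\varphi$'s from a monomial of $M$ leaves a graph $G$ of $P$, its
\emph{underlying graph}, with vertices labeled $X$, $F$ or $Y$. The labels
determine the monomial, because an edge carries a $\varphi$ exactly when it
leaves with color $X$ and must arrive with color $Y$. Since no edge can change
color from $Y$ to $X$, the labelings that occur are those such that
\begin{equation}\label{adm}
\text{every vertex that feeds an $X$- or $F$-vertex is an $X$-vertex.}
\end{equation}
Let $\partial_{0}$ be the derivation of $Q$ that vanishes on $\varphi$,
$\theta_{X}$, $\theta_{Y}$ and satisfies
\[
\partial_{0}\theta_{F}=\varphi^{\otimes j}\theta_{X}-\theta_{Y}\varphi^{\otimes i}.
\]
On $M$ it preserves the underlying graph and changes one label $F$ to $X$ or
$Y$. So the labelings of $G$ are cells in a cube, and we can contract them.

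\begin{proposition}\label{cube}
There is a linear map $s:M\to M^{+}$ of degree $1$ that preserves underlying
graphs, hence weights, and satisfies
\[
z=\partial_{0}sz+s\partial_{0}z\quad\text{whenever }\varepsilon z=0.
\]
\end{proposition}

\begin{proof}
For each graph $G$, number the vertices $1,\dots,m$ so that every edge between
vertices runs from a larger number to a smaller one. If vertex $k$ is a copy
of $\theta$, let $E_{k}$ be the complex with basis
$\theta_{X},\theta_{F},\theta_{Y}$ and differential
$\theta_{F}\mapsto\theta_{X}-\theta_{Y}$. Listing the vertices of a monomial in
order identifies the summand of $(M,\partial_{0})$ with underlying graph $G$
with the subcomplex of $E_{1}\otimes\cdots\otimes E_{m}$ spanned by the
labelings (\ref{adm}). Define $e,t:E_{k}\to E_{k}$ by
\[
e\theta_{X}=e\theta_{Y}=\theta_{Y},\quad e\theta_{F}=0,\qquad
t\theta_{X}=\theta_{F},\quad t\theta_{F}=t\theta_{Y}=0.
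\]
Then $e$ is a chain map and $\partial_{0}t+t\partial_{0}=1-e$. Hence
\[
s=\sum_{k=1}^{m}e^{\otimes(k-1)}\otimes t\otimes1^{\otimes(m-k)}
\quad\text{satisfies}\quad
\partial_{0}s+s\partial_{0}=1-e^{\otimes m}.
\]
When nonzero, the $k$th term of $s$ relabels the vertices before $k$ by $Y$,
changes vertex $k$ from $X$ to $F$, and leaves the rest alone. This preserves
(\ref{adm}). Indeed, an $X$- or $F$-vertex of the new labeling has number at
least $k$ and was an $X$- or $F$-vertex before, so the vertices that feed it
have numbers greater than $k$ and keep their label $X$. Thus $s$ maps $M$ into
$M^{+}$. Finally, on monomials with $i$ inputs $e^{\otimes m}$ is the map
$z\mapsto(\varepsilon z)_{Y}\varphi^{\otimes i}$.
\end{proof}

\section{The morphism differential}

The relations for a morphism should say that $F^{j,i}$ is a homotopy between
the two ways of composing $\omega^{j,i}$ with $F^{1,1}$, up to terms in
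lower operations.

\begin{definition}
A \underline{morphism differential} is a derivation $\partial$ of $Q$ of degree
$-1$ such that $\partial^{2}=0$, $\partial\varphi=0$,
$\partial\theta_{X}=(\partial\theta)_{X}$,
$\partial\theta_{Y}=(\partial\theta)_{Y}$ and
\begin{equation}\label{shape}
\partial\theta_{F}=\varphi^{\otimes j}\theta_{X}-\theta_{Y}\varphi^{\otimes i}-w_{\theta},
\qquad w_{\theta}\in M\cap Q_{|\theta|},
\end{equation}
for every generator $\theta=\theta^{j,i}$.
\end{definition}

\noindent The boundary of the top cell of $JJ_{j,i}$ has the form
(\ref{shape}); see the summary in \cite[Section 2]{Umble}. We make no use of
that construction. The condition $\partial^{2}\theta_{F}=0$ reads
\begin{equation}\label{z}
\partial w_{\theta}=z_{\theta},\qquad\text{where}\quad
z_{\theta}=\varphi^{\otimes j}(\partial\theta)_{X}-(\partial\theta)_{Y}\varphi^{\otimes i},
\end{equation}
and it can be solved directly.

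\subsection{The recursion}

\begin{theorem}\label{diff}
The recursion
\begin{equation}\label{rec}
w_{\theta}=\sum_{k=0}^{|\theta|-1}s(1-\partial s)^{k}z_{\theta}
\end{equation}
defines a morphism differential, and $w_{\theta}\in M^{+}$ for all $\theta$.
\end{theorem}

To see what the formula does, consider a free associative algebra in place of
$P$. The vertices of a monomial are then totally ordered, and the term $k=0$
alone gives the familiar cylinder of Baues and Lemaire \cite{BL}. In a graph,
vertices that are not joined by a directed path must be ordered arbitrarily.
The later terms correct for these choices.

\begin{proof}
Suppose that $\partial$ has been defined on $Q_{n}$ with the stated
properties; for $n=0$ this only asks that $\partial\varphi=0$. Two facts about
$Q_{n}$ can be checked on generators. First,
$\varepsilon\partial=\partial\varepsilon$, because
$\varepsilon\partial\theta_{F}=\theta-\theta-0$. Second,
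$\delta=\partial-\partial_{0}$ strictly lowers weight: $(\partial\theta)_{X}$ and
$(\partial\theta)_{Y}$ have weight $|\theta|-1$, while each monomial of
$w_{\theta}$ has degree $|\theta|$ and contains an $F$-vertex.

Let $z\in M\cap Q_{n}$ have weight at most $r$ and satisfy $\partial z=0$ and
$\varepsilon z=0$. Then $z'=z-\partial sz$ is again a cycle in $M\cap Q_{n}$, and
$\varepsilon z'=-\partial\varepsilon sz=0$. By Proposition \ref{cube},
\[
z'=(\partial_{0}s+s\partial_{0})z-(\partial s+s\partial)z=-(\delta s+s\delta)z,
\]
so $z'$ has weight at most $r-1$. Weights are non-negative, so repeating the
step gives $(1-\partial s)^{r+1}z=0$, that is,
\begin{equation}\label{fill}
z=\partial\sum_{k=0}^{r}s(1-\partial s)^{k}z.
\end{equation}

Now let $|\theta|=n$. The element $z_{\theta}\in M\cap Q_{n}$ has weight $n-1$,
is killed by $\varepsilon$, and is a cycle because $\partial^{2}\theta=0$. So
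(\ref{rec}) defines an element of $M^{+}\cap Q_{n}$, and (\ref{fill}) gives
$\partial w_{\theta}=z_{\theta}$. The derivation $\partial^{2}$ therefore vanishes
on the generators of $Q_{n+1}$, and hence on $Q_{n+1}$.
\end{proof}

\begin{example}
We have $w_{\mu}=w_{\Delta}=0$. In degree one $w_{\theta}=sz_{\theta}$, and
(\ref{low}) gives
\begin{align*}
w_{\theta^{1,3}}={}&\mu_{F}(1\otimes\mu_{X}-\mu_{X}\otimes1)
+\mu_{Y}(\varphi\otimes\mu_{F}-\mu_{F}\otimes\varphi),\\
w_{\theta^{2,2}}={}&\Delta_{F}\mu_{X}+\Delta_{Y}\mu_{F}
-(\mu_{F}\otimes\varphi\mu_{X}+\mu_{Y}\varphi^{\otimes2}\otimes\mu_{F})
\,\sigma\,(\Delta_{X}\otimes\Delta_{X})\\
&-(\mu_{Y}\otimes\mu_{Y})\,\sigma\,
(\Delta_{F}\otimes\varphi^{\otimes2}\Delta_{X}+\Delta_{Y}\varphi\otimes\Delta_{F}),
\end{align*}
where vertices at the same height are numbered from left to right. The first
formula is the usual relation for a map of $A_{\infty}$-algebras. The second
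gives the eight-term relation of $JJ_{2,2}$, displayed modulo $2$ in
\cite[Section 3]{Umble}.
\end{example}

\subsection{Independence of choices}

The next result is not needed for the transfer. It shows that, up to a change
of variables, ours is the only morphism differential with
$\varepsilon w_{\theta}=0$. This condition says that an identity map with no
higher components formally satisfies (\ref{shape}).

\begin{proposition}
Let $\partial$ be as in Theorem \ref{diff}, and let $\partial'$ be a morphism
differential with $\varepsilon w'_{\theta}=0$ for all $\theta$. Then there is an
isomorphism $\Phi:(Q,\partial')\to(Q,\partial)$ that fixes $\varphi$,
$\theta_{X}$, $\theta_{Y}$ and sends $\theta_{F}$ to $\theta_{F}+u_{\theta}$ with
$u_{\theta}\in M^{+}\cap Q_{|\theta|}$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is defined on $Q_{n}$, so that
$\varepsilon\Phi=\varepsilon$ there, and let $|\theta|=n$. Since $\Phi$ fixes
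$z_{\theta}$, (\ref{z}) shows that $w_{\theta}-\Phi w'_{\theta}\in M\cap Q_{n}$ is
a $\partial$-cycle, and it is killed by $\varepsilon$. By (\ref{fill}) it equals
$\partial u_{\theta}$ for some $u_{\theta}\in M^{+}\cap Q_{n}$. Then
$\partial(\theta_{F}+u_{\theta})=\Phi\partial'\theta_{F}$. The substitution is
triangular, hence invertible.
\end{proof}

\section{The homology of an $A_{\infty}$-bialgebra}

Fix any morphism differential, for instance that of Theorem \ref{diff}.

\begin{definition}
Let $B$ and $A$ be $A_{\infty}$-bialgebras. A \underline{morphism}
$F:B\Rightarrow A$ is a family
$\{F^{j,i}\in\Hom^{i+j-2}(B^{\otimes i},A^{\otimes j})\}_{i,j\geq1}$ such that the
map of two-colored PROPs $\ev$ given by
\[
\varphi\mapsto F^{1,1},\qquad\theta^{j,i}_{X}\mapsto\omega_{B}^{j,i},\qquad
\theta^{j,i}_{F}\mapsto F^{j,i},\qquad\theta^{j,i}_{Y}\mapsto\omega_{A}^{j,i}
\]
carries $\partial$ to $\nabla$.
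\end{definition}

\noindent Since $\partial$ and $\nabla$ are derivations, it is enough to check
this on generators. We can now prove the main theorem of \cite{SU05}.

\begin{theorem}\label{main}
Let $A$ be an $A_{\infty}$-bialgebra with homology $H$, and suppose that one of
the following holds:
\begin{enumerate}
\item[(a)] $R$ is a field;
\item[(b)] $R$ is a Dedekind domain, $A$ is free of finite type, and $H$ is
torsion-free;
\item[(c)] $A$ is bounded below, and $A$ and $H$ are projective in each degree.
\end{enumerate}
Then the operations $\omega_{A}^{1,2}$ and $\omega_{A}^{2,1}$ induce a canonical
bialgebra structure on $H$. It extends to an $A_{\infty}$-bialgebra structure
with $\omega_{H}^{1,1}=0$, and there is a morphism $F:H\Rightarrow A$ whose
component $F^{1,1}$ is a chain map inducing the identity on homology.
\end{theorem}

\begin{proof}
Write $Z_{n}$ and $B_{n}$ for the cycles and boundaries of $A$. The sequences
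\[
0\to Z_{n}\to A_{n}\to B_{n-1}\to0\quad\text{and}\quad
0\to B_{n}\to Z_{n}\to H_{n}\to0
\]
split, because all $H_{n}$ and $B_{n}$ are projective. This is standard in
cases (a) and (b). In case (c) it follows by induction: if $B_{n-1}$ is
projective, then so is the summand $Z_{n}$ of $A_{n}$, and so is the summand
$B_{n}$ of $Z_{n}$. The splittings give chain maps $f:H\to A$ and $g:A\to H$
inducing the identity on homology, and a homotopy $h$, with $gf=1$ and
$\nabla h=1-fg$. Then
\[
h_{j}=\sum_{k=1}^{j}(fg)^{\otimes(k-1)}\otimes h\otimes1^{\otimes(j-k)}
\quad\text{satisfies}\quad\nabla h_{j}=1-f^{\otimes j}g^{\otimes j}.
\]

Put $\ev(\varphi)=f$ and $\ev(\theta^{j,i}_{Y})=\omega_{A}^{j,i}$. Suppose that
$\ev$ has been defined on $Q_{n}$ and commutes with the differentials there;
it does so on every $\theta_{Y}$ by hypothesis. For $\theta=\theta^{j,i}$ of
degree $n$, the maps
\[
a=\ev\bigl((\partial\theta)_{X}\bigr):H^{\otimes i}\to H^{\otimes j},\qquad
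b=\ev(\theta_{Y}\varphi^{\otimes i}+w_{\theta}):H^{\otimes i}\to A^{\otimes j}
\]
are already defined, and $\nabla b=f^{\otimes j}a$ by (\ref{z}). Since $H$ has
zero differential,
\[
a=g^{\otimes j}\nabla b=\nabla(g^{\otimes j}b)=0,
\]
and so $\nabla b=0$ as well. Define
\[
\omega_{H}^{j,i}=g^{\otimes j}b\qquad\text{and}\qquad F^{j,i}=-h_{j}b.
\]
These maps have degrees $i+j-3$ and $i+j-2$, and
\[
\nabla\omega_{H}^{j,i}=0=\ev(\partial\theta_{X}),\qquad
\nabla F^{j,i}=f^{\otimes j}\omega_{H}^{j,i}-b=\ev(\partial\theta_{F}).
\]
This extends $\ev$ to $Q_{n+1}$. By induction, $H$ is an
$A_{\infty}$-bialgebra and $F$ is a morphism with $F^{1,1}=f$.

For $n=0$ we have $w_{\theta}=0$, since $Q_{0}$ has no monomial with unequal
numbers of inputs and outputs. Thus
\[
\omega_{H}^{1,2}=g\,\omega_{A}^{1,2}(f\otimes f)\qquad\text{and}\qquad
\omega_{H}^{2,1}=(g\otimes g)\,\omega_{A}^{2,1}f.
\]
Now $f\otimes f$ induces the K\"unneth map $H\otimes H\to H(A\otimes A)$, and
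$g\otimes g$ induces its inverse. So these two operations are the ones induced
on homology, and they do not depend on any choice. By (\ref{low}), the
equations $a=0$ for $n=1$ are the bialgebra axioms.
\end{proof}

\begin{remark}
The same induction transfers the structure along any chain map $f:B\to A$ for
which $u\mapsto f^{\otimes j}u$ is a homology isomorphism
$\Hom(B^{\otimes i},B^{\otimes j})\to\Hom(B^{\otimes i},A^{\otimes j})$ for all
$i,j$. Indeed, $(a,b)$ is then a cycle in the acyclic mapping cone, whose
differential is $(u,v)\mapsto(\nabla u,f^{\otimes j}u-\nabla v)$, and any
preimage serves as $(\omega_{B}^{j,i},F^{j,i})$. This is the existence statement
of \cite{SU12}, \cite{SU22}. Those papers also prove uniqueness up to
isomorphism, which is not part of the theorem in \cite{SU05} and is not
treated here.
\end{remark}

\begin{remark}\label{sharp}
Over a general ring, the conditions in (c) cannot be weakened to freeness and
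finite type of $A$ together with torsion-freeness of $H$. Let $\Bbbk$ be a
field.

(1) Suppose that $A$ is projective and bounded below, and that some chain map
$H\to A$ is a homology isomorphism. Then every $Z_{n}\to H_{n}$ splits, and the
induction at the start of the proof shows that $H$ is projective. So the
conclusion fails for $R=\Bbbk[x,y]$ and the complex $R\to R^{2}$,
$1\mapsto(y,-x)$, with all other operations zero. Its homology is the ideal
$(x,y)$, which is torsion-free but not projective.

(2) Without the lower bound, even freeness of $H$ is not enough. Let
$R=\Bbbk[x]/(x^{2})$, and let $K$ be the acyclic complex with basis $c_{n}$,
$n\in\mathbb{Z}$, where $|c_{n}|=n$ and $dc_{n}=xc_{n-1}$. Let $A=Rv\oplus K$,
where $v$ is a cycle of degree $0$. Give $A$ the coproduct
$v\mapsto xc_{0}\otimes c_{0}$, $K\mapsto0$, and no other operations. Then
$H=Rv$, and a homology isomorphism $H\to A$ sends $v$ to
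$\lambda v+\nu xc_{0}$ with $\lambda$ a unit. Evaluating the relation for
$F^{2,1}$ on $v$ and projecting to $K\otimes K$ would make
$xc_{0}\otimes c_{0}$ a boundary. But a nonzero boundary in $K\otimes K$
involves at least two basis elements.
\end{remark}

\end{document}
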